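\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Nn}{\mathsf{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\deq}{\overset{d}{=}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Jointly invariant measures from a commutation relation]{Jointly invariant measures for the KPZ equation\\ from a commutation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Groathouse, Rassoul-Agha, Sepp\"al\"ainen, and Sorensen that identifies the jointly invariant measures of the KPZ equation. We show that the Green's function of the stochastic heat equation commutes in law with the integral operator with kernel $e^{B(y)-B(x)}\ind_{x<y}$, where $B$ is an independent Brownian motion. This comes from one Gaussian integration by parts and It\^o's formula, and joint invariance follows from it by induction. No discrete model, scaling limit, or Burke property is used, and the invariance of Brownian motion is obtained along the way. We also include a short proof of uniqueness, so that the whole theorem rests on standard properties of the Green's function.
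\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Jointly invariant measures of the KPZ equation}
Fix $\beta>0$ and a space-time white noise $W$. The KPZ equation
\begin{equation}\label{KPZ}
\partial_t h=\tfrac12\partial_{xx}h+\tfrac\beta2(\partial_xh)^2+W,\qquad h(0,\cdot)=F,
\end{equation}
is understood in the Cole-Hopf sense. That is, its solution is
\[
h(t,y\,|\,F)=\frac1\beta\log\int_\R Z^\beta_t(y,x)\,e^{\beta F(x)}\,dx,
\]
where the Green's function $Z_t^\beta(\cdot,x)$ solves the stochastic heat equation (SHE) $\partial_tZ=\frac12\partial_{yy}Z+\beta ZW$ from $\delta_x$ at time $0$. Let $F^1,\dots,F^k$ be random continuous functions, independent of $W$. Their law is \emph{jointly invariant} if, for all $t>0$,
\[
\bigl(h(t,\cdot\,|\,F^j)-h(t,0\,|\,F^j)\bigr)_{1\le j\le k}\deq(F^j)_{1\le j\le k}\qquad\text{on }C(\R)^k.
\]
It is \emph{ergodic} if the stationary Markov process on the left is ergodic. We say that $F$ satisfies the \emph{slope condition} for $\lambda\in\R$ if
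\begin{equation}\label{slope}
\begin{aligned}
&\lim_{x\to\infty}\frac{F(x)}{x}=\lambda>\limsup_{x\to-\infty}\frac{F(x)}{|x|}&&\text{when }\lambda>0,\\
&\lim_{x\to-\infty}\frac{F(x)}{|x|}=|\lambda|>\limsup_{x\to\infty}\frac{F(x)}{x}&&\text{when }\lambda<0,\\
&\limsup_{|x|\to\infty}\frac{F(x)}{|x|}\le0&&\text{when }\lambda=0,
\end{aligned}
\end{equation}
where the upper limits may equal $-\infty$. Our purpose is to give a simple proof of the following theorem of Groathouse, Rassoul-Agha, Sepp\"al\"ainen, and Sorensen.

\begin{theorem}[{\cite[Theorem 1.1]{GRSS}}]\label{thm:main}
Let $\beta>0$, and let $Y^1,\dots,Y^k$ be independent Brownian motions with real drifts $\lambda_1<\dots<\lambda_k$. Define $F^1=Y^1$ and, for $2\le j\le k$,
\begin{equation}\label{formula}
e^{\beta F^j(y)}=e^{\beta Y^1(y)}\,\frac{K_j(y)}{K_j(0)},\qquad
K_j(y)=\int\limits_{x_{j-1}<\dots<x_1<y}\ \prod_{i=1}^{j-1}e^{\beta(Y^{i+1}(x_i)-Y^i(x_i))}\,dx_i .
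\end{equation}
The law of $(F^1,\dots,F^k)$ is jointly invariant and ergodic for \eqref{KPZ}. It is the only jointly invariant law under which, for each $j$, the $j$th component almost surely satisfies the slope condition for $\lambda_j$. Each $F^j$ is a Brownian motion with drift $\lambda_j$.
\end{theorem}

These laws are the finite-dimensional marginals of the \emph{KPZ horizon}. In \cite{GRSS}, formula \eqref{formula} leads to the existence of discontinuities of the Busemann process and to the high and low temperature limits of the horizon.

From now on we take $\beta=1$ and write $Z_t=Z_t^1$. This loses no generality. The fields $Z^\beta_t(y,x)$ and $\beta^2Z_{\beta^4t}(\beta^2y,\beta^2x)$ have the same law \cite[Section 2]{AJRS}, so the map $F\mapsto\beta F(\beta^{-2}\,\cdot)$ takes \eqref{KPZ} to the equation with $\beta=1$, run at speed $\beta^4$. This map preserves diffusivities, divides drifts and slopes by $\beta$, and takes \eqref{formula} to the same formula with $\beta=1$.

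\subsection{A commutation relation}
For a continuous function $B$, define the operators
\[
Z_tg(y)=\int_\R Z_t(y,x)g(x)\,dx,\qquad Q_Bg(y)=\int_{-\infty}^ye^{B(y)-B(x)}g(x)\,dx,\qquad \Nn g=\frac{g}{g(0)}.
\]
In this notation, \eqref{formula} reads
\begin{equation}\label{fj}
e^{F^j}=\Nn f^j,\qquad f^j=Q_{Y^1}Q_{Y^2}\cdots Q_{Y^{j-1}}e^{Y^j}.
\end{equation}
We derive Theorem \ref{thm:main} from the fact that $Z_t$ and $Q_B$ commute in law.

\begin{theorem}\label{thm:comm}
Let $B$ be a Brownian motion with any drift, independent of $W$. Let $g^1,\dots,g^n$ be nonnegative continuous functions such that each $g^j$ and, almost surely, each $Q_Bg^j$ has at most exponential growth. Then, for $t>0$,
\[
(Z_tQ_Bg^j)_{1\le j\le n}\deq(Q_BZ_tg^j)_{1\le j\le n}\qquad\text{on }C(\R)^n.
\]
\end{theorem}

Theorem \ref{thm:comm} moves $Z_t$ past the factor $Q_{Y^1}$ in $f^2,\dots,f^k$, after which $Z_t$ acts on $k-1$ functions of the same form. The remaining function $f^1=e^{Y^1}$ is, up to a constant, the image under $Q_{Y^1}$ of a bump placed near $-\infty$, so the theorem handles it too.

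\subsection{Methods and related literature}

\subsubsection{Proofs through solvable discretizations}
The operator $Q_B$ is one layer of the O'Connell-Yor polymer \cite{OY}. The proof in \cite{GRSS} first establishes joint invariance for that polymer. This uses the Burke theorem of \cite{OY}, identities between queueing maps, and a multiline process in the manner of Ferrari and Martin \cite{FM}. Its main technical part is then the convergence of the polymer to the SHE, through estimates on chaos expansions. The later constructions of jointly invariant measures on the torus \cite{CGS} and in half-space \cite{DZ} also pass through a solvable discretization. Here, Lemma \ref{lem:ibp} and Proposition \ref{prop:dual} take the place of both the discrete theory and the scaling limit.

The idea of finding stationary measures by commuting layers of a solvable lattice model is well established; see \cite{BC,ANP,BEMSS}. Theorem \ref{thm:comm} is the continuum relation that this idea suggests, and our contribution is a direct proof of it. O'Connell-Yor layers serve as initial data for the SHE in \cite{BCF}, and the related Darboux transformations appear in \cite{OW}. On the level of moments, $Q_B$ gives integral operators that commute with the delta Bose gas. This is the role of Baxter's $Q$-operator \cite{BD} and the reason for our notation. None of these results is used below.

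\subsubsection{Integration by parts and duality}
The invariance of Brownian motion, which is the case $k=1$, is due to Bertini and Giacomin \cite{BG}; see also \cite{FQ}. Gu and Quastel \cite{GQ} proved it directly in the continuum by Gaussian integration by parts and Stein's method, and Bona-Landry \cite{BL} adapted their proof to an interval. In method, \cite{GQ} is the closest earlier work. It treats $k=1$, works with $\log Z$, and requires a cancellation estimate for two polymer paths. We work with characteristic functions of linear functionals of $Z$, on which the generator acts without renormalization. Our integration by parts involves only $B$. We pass from generators to positive times by the standard duality interpolation \cite[Section 4.4]{EK}, which was applied to stochastic heat equations by Mytnik \cite{My}.

\subsubsection{Uniqueness}
In \cite{GRSS}, uniqueness and ergodicity are quoted from the one force--one solution principle of Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite{JRS}. We need only a weak form of that principle, Proposition \ref{prop:sync}. With the same citation, our proof is complete at the end of Section \ref{sec:proofs}. To make the paper independent of \cite{JRS}, we prove the weak form in Appendix \ref{app}. The tools there, shear invariance and the ordering of polymer endpoints, are familiar from \cite{BCK,JRS}.

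\subsection{Organization of the paper}
Section \ref{sec:Q} contains two lemmas on $Q_B$. Section \ref{sec:SHE} lists the facts about the SHE that we assume and proves the commutation relation for test functions. Theorems \ref{thm:comm} and \ref{thm:main} are proved in Section \ref{sec:proofs}.

\subsection{Notation and conventions}
\begin{itemize}
\item Brownian motions are two-sided, vanish at $0$, and have diffusivity $1$.
\item The heat kernel is $\rho(t,x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$, and $\ii=\sqrt{-1}$.
\item Operators act on $\R^n$-valued functions componentwise, and $\la\phi,g\ra=\int\phi\cdot g$. Integrals without limits are over $\R$. The norm of $L^p(\Pp)$ is $\|\cdot\|_p$.
\item A function $f$ has \emph{at most exponential growth} if $|f(x)|\le Ce^{C|x|}$ for some $C$.
\item For $0<\ve\le1$, $J=J_\ve$ is convolution with $\ve^{-1}\omega(\cdot/\ve)$, where $\omega$ is a fixed smooth even probability density supported in $[-1,1]$.
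\end{itemize}

\section{Properties of the Brownian integral operator}\label{sec:Q}

\subsection{Asymptotic slopes}

\begin{lemma}\label{lem:slope}
Let $B$ and $g>0$ be continuous, with $B(x)/x\to a$ and $x^{-1}\log g(x)\to b>a$ as $|x|\to\infty$. Then $Q_Bg$ is finite, positive, and continuous, and $x^{-1}\log Q_Bg(x)\to b$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Let $0<\delta<b-a$. The function $e^{-B(x)}g(x)$ lies between positive multiples of $e^{(b-a)x-\delta|x|}$ and $e^{(b-a)x+\delta|x|}$. Hence so does its integral over $(-\infty,x]$. Multiply by $e^{B(x)}$ and let $\delta\searrow0$.
\end{proof}

By induction, the functions in \eqref{fj} are almost surely well defined and $F^j(x)/x\to\lambda_j$ as $|x|\to\infty$. In particular, $f^j$ has at most exponential growth and $F^j$ satisfies the slope condition for $\lambda_j$.

\subsection{Integration by parts}
For the rest of this section and in Section \ref{sec:SHE}, $B$ is a Brownian motion with drift $\lambda\in\R$, independent of $W$. We write $Q=Q_B$. Its adjoint is
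\[
Q^*\phi(x)=\int_x^\infty e^{B(y)-B(x)}\phi(y)\,dy.
\]
The next lemma says that the generator of the SHE has the same effect on $\Ee\,e^{\ii\la\phi,Qg\ra}$ whether it acts on $\phi$ or on $g$.

\begin{lemma}\label{lem:ibp}
Let $\phi,g\in C_c^\infty(\R,\R^n)$, and set $u=Qg$, $v=Q^*\phi$, and $X=\la\phi,u\ra=\la v,g\ra$. Then
\begin{equation}\label{ibp}
\Ee\Bigl[e^{\ii X}\int\bigl(\ii\,\phi''\cdot u-(\phi\cdot u)^2\bigr)\Bigr]
=\Ee\Bigl[e^{\ii X}\int\bigl(\ii\,v\cdot g''-(v\cdot g)^2\bigr)\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta$ be the integral on the left minus the integral on the right. We must show that $\Ee[e^{\ii X}\Delta]=0$. Let $\phi$ and $g$ be supported in $[-L,L]$, and define
\[
P=\phi'\cdot u+v\cdot g',\qquad A(x)=u(x)\cdot v(x)=\Bigl(\int_{-\infty}^xe^{-B}g\Bigr)\cdot\Bigl(\int_x^\infty e^B\phi\Bigr).
\]
Both functions vanish outside $[-L,L]$, and $A$ is $C^1$ with $A'=v\cdot g-\phi\cdot u$.

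\smallskip\noindent\textbf{Step 1: Integration by parts in space.}
Until \eqref{limit}, replace $B$ by the smooth function $J_\ve B$ in all of these definitions, and let $\xi=(J_\ve B)'$. Then $u'=\xi u+g$ and $v'=-\xi v-\phi$, so
\[
(\phi'\cdot u-v\cdot g'-\phi\cdot g)'=\phi''\cdot u-v\cdot g''+\xi P,\qquad
(\phi\cdot u+v\cdot g)'=P-\xi A'.
\]
The first identity gives $\int(\phi''\cdot u-v\cdot g'')=-\int\xi P$. The second gives
\[
\int\bigl((\phi\cdot u)^2-(v\cdot g)^2\bigr)=-\int(\phi\cdot u+v\cdot g)A'=\int(P-\xi A')A.
\]
Therefore,
\begin{equation}\label{Delta}
\Delta=-\int(\xi H+PA),\qquad\text{where }H=\ii P-AA'.
\end{equation}

\smallskip\noindent\textbf{Step 2: Gaussian integration by parts.}
The process $\xi$ is Gaussian with mean $\lambda$ and $\operatorname{Cov}(\xi(x),\xi(z))=R(z-x)$, where $R$ is an even probability density supported in $[-2\ve,2\ve]$. Let $\nabla_x$ denote the derivative of a functional of $\xi$ in the direction $R(\cdot-x)$. Gaussian integration by parts gives
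\begin{equation}\label{gauss}
\Ee\bigl[\xi(x)\,e^{\ii X}H(x)\bigr]=\Ee\bigl[e^{\ii X}\bigl(\lambda H(x)+\ii H(x)\nabla_xX+\nabla_xH(x)\bigr)\bigr].
\end{equation}
For $w<y$, the derivative $\nabla_x$ multiplies the kernel $\exp\int_w^y\xi$ by the number $\int_w^yR(z-x)\,dz\in[0,1]$. As $\ve\searrow0$, this number tends to $1$ if $w<x<y$, to $\frac12$ if $x\in\{w,y\}$, and to $0$ otherwise. Consequently,
\[
\nabla_xX\to A(x),\qquad\nabla_xu(x)\to\tfrac12u(x),\qquad\nabla_xv(x)\to\tfrac12v(x),
\]
where the limits are defined with the original $B$. Now $P(x)$ and $A(x)A'(x)$ are homogeneous polynomials in $(u(x),v(x))$ of degrees $1$ and $3$, with deterministic coefficients. Hence $\nabla_xH(x)\to\frac\ii2P(x)-\frac32A(x)A'(x)$.

Both $\Delta$, in its original form, and the random variable on the right of \eqref{gauss} are bounded by $C\exp(C\sup_{|z|\le L+1}|B(z)|)$, uniformly in $\ve$ and $|x|\le L$. We may thus insert \eqref{gauss} into \eqref{Delta} and use dominated convergence. For the original $B$, this yields
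\begin{equation}\label{limit}
\Ee[e^{\ii X}\Delta]=-\Ee\Bigl[e^{\ii X}\int\bigl(\lambda H+\ii HA+\tfrac\ii2P-\tfrac32AA'+PA\bigr)\Bigr].
\end{equation}
Here $\ii HA+PA=-\ii A^2A'$, and $\int AA'=\int A^2A'=0$. What remains is
\[
\Ee[e^{\ii X}\Delta]=-(\lambda+\tfrac12)\,\Ee\Bigl[\ii e^{\ii X}\int P\Bigr].
\]

\smallskip\noindent\textbf{Step 3: Translation invariance.}
Since $B$ has stationary increments, the law of $X_a=\la\phi(\cdot+a),Q[g(\cdot+a)]\ra$ does not depend on $a$. The derivative of $X_a$ at $a=0$ is $\la\phi',u\ra+\la v,g'\ra=\int P$. Hence $\Ee[\ii e^{\ii X}\int P]=\frac{d}{da}\Ee\,e^{\ii X_a}\big|_{a=0}=0$.
\end{proof}

\section{Stochastic heat equation}\label{sec:SHE}

\subsection{Standard properties of the Green's function}
The next proposition lists what we assume about the SHE. The construction of the Green's function and parts \ref{Zreg} and \ref{Zsym} are in \cite[Section 2 and Appendix A]{AJRS}. Part \ref{Zmom} follows from the moment bounds of \cite{CD}. In part \ref{Zapp}, which is needed only in the appendix, the first claim follows from \cite{MF} and the second is proved in \cite{AJRS,LW}.

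\begin{proposition}\label{prop:Z}
Let $\zeta_t(y,x)=Z_t(y,x)/\rho(t,y-x)$.
\begin{enumerate}[label={\rm(\roman*)},ref={\rm(\roman*)}]\itemsep=3pt
\item\label{Zreg} Almost surely, $Z_t(y,x)$ is positive and continuous for $t>0$, and for every continuous $f$ of at most exponential growth, $Z_tf(y)$ is continuous on $[0,\infty)\times\R$, with $Z_0f=f$. For each such $f$, this is the mild solution of the SHE. The operator $Z_{s+t}$ is $Z_s$ followed by the copy of $Z_t$ built from the noise after time $s$.
\item\label{Zmom} For $1\le p<\infty$ and $T<\infty$, $\|\zeta_t(y,x)\|_p$ is bounded over $0<t\le T$ and $x,y\in\R$.
\item\label{Zsym} For $t>0$ and $a,b\in\R$, the fields $\zeta_t(x,y)$, $\zeta_t(-y,-x)$, and $\zeta_t(y+a,x+b)$, indexed by $(y,x)$, all have the law of $\zeta_t(y,x)$. A spatial shift of $W$ shifts both arguments of $Z_t$.
\item\label{Zapp} For $t>0$, $\Ee|\log\zeta_t(0,0)|<\infty$. Almost surely, for all $x\le x'$ and $y\le y'$,
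\begin{equation}\label{TP}
Z_t(y,x')\,Z_t(y',x)\le Z_t(y,x)\,Z_t(y',x').
\end{equation}
\end{enumerate}
\end{proposition}

Let $g\in C_c^\infty(\R,\R^n)$ and $g_s=Z_sg$. By part \ref{Zmom} and Minkowski's inequality, for all $a,t>0$ and $p\ge1$,
\begin{equation}\label{decay}
\|g_s(x)\|_p\le C_{a,p,t}\,e^{-a|x|}\qquad\text{for }0\le s\le t,\ x\in\R.
\end{equation}
Together with part \ref{Zreg}, this shows that $(s,x)\mapsto g_s(x)$ is continuous in each $L^p(\Pp)$. Mild solutions are weak solutions \cite[Theorem 2.1]{Sh}, which means that, for $\psi\in C_c^\infty(\R,\R^n)$,
\[
\la\psi,g_s\ra=\la\psi,g\ra+\frac12\int_0^s\la\psi'',g_r\ra\,dr+\int_0^s\!\int\psi(x)\cdot g_r(x)\,W(dr\,dx).
\]
By a cutoff and \eqref{decay}, this extends to smooth $\psi$ such that $\psi$, $\psi'$, and $\psi''$ have at most exponential growth. For such $\psi$, It\^o's formula gives
\begin{equation}\label{ito}
\Ee\,e^{\ii\la\psi,g_s\ra}=e^{\ii\la\psi,g\ra}+\frac12\int_0^s\Ee\Bigl[e^{\ii\la\psi,g_r\ra}\int\bigl(\ii\,\psi''\cdot g_r-(\psi\cdot g_r)^2\bigr)\Bigr]dr.
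\end{equation}

\subsection{The commutation relation for test functions}

\begin{proposition}\label{prop:dual}
For $\phi,g\in C_c^\infty(\R,\R^n)$ and $t>0$, we have $\Ee\,e^{\ii\la\phi,Z_tQg\ra}=\Ee\,e^{\ii\la\phi,QZ_tg\ra}$.
\end{proposition}

\begin{proof}
Let $\widetilde Z$ be the Green's function of a white noise $\widetilde W$ independent of $(B,W)$. For $r,s\in[0,t]$ and $J=J_\ve$, set
\[
\phi_r=\widetilde Z_r\phi,\qquad g_s=Z_sg,\qquad u=QJg_s,\qquad v=Q^*J\phi_r,
\]
\[
X=\la J\phi_r,QJg_s\ra=\la\phi_r,Ju\ra=\la Jv,g_s\ra,\qquad m(r,s)=\Ee\,e^{\ii X}.
\]
We show that $m(t,0)-m(0,t)\to0$ as $\ve\searrow0$.

\smallskip\noindent\textbf{Step 1: Bounds.}
With $c=|\lambda|+2$, we have $\|e^{B(y)-B(x)}\|_4\le e^{c|y-x|}$. By \eqref{decay}, independence, and Minkowski's inequality,
\begin{equation}\label{bounds}
\begin{aligned}
\|f(x)\|_4&\le Ce^{-(c+1)|x|}&&\text{for }f=\phi_r,\ g_s,\ J\phi_r,\ Jg_s,\\
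\|f(x)\|_4&\le Ce^{c|x|}&&\text{for }f=u,\ v,\ Ju,\ Jv,
\end{aligned}
\end{equation}
with $C$ independent of $r,s,\ve$. The first bound also holds for the first two derivatives of $J\phi_r$ and $Jg_s$, with $C$ depending on $\ve$. So, by H\"older's inequality, each spatial integrand below has $L^1(\Pp)$ norm at most a constant times $e^{-|x|}$. This justifies all uses of Fubini's theorem and dominated convergence. In particular, the eight fields in \eqref{bounds} are continuous in $L^4(\Pp)$ as functions of $(r,s,x)$ and $\ve\in[0,1]$, where $J_0$ is the identity. For fixed $\ve>0$, the derivatives of $J\phi_r$ and $Jg_s$ are continuous in $L^4(\Pp)$ as well.

\smallskip\noindent\textbf{Step 2: Derivatives of $m$.}
We have $|u(x)|\le e^{B(x)}\int e^{-B}|Jg_s|$, and the integral has finite mean. Thus $Ju$ and its derivatives almost surely have at most exponential growth, and likewise for $Jv$. Moreover, $Ju$ is independent of $\widetilde W$ and $Jv$ is independent of $W$. Apply \eqref{ito} conditionally, to $\phi_r$ with $\psi=Ju$ and to $g_s$ with $\psi=Jv$. Since $\partial_{xx}J$ is symmetric, we get
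\begin{align*}
2\,\partial_rm&=\Ee\Bigl[e^{\ii X}\int\bigl(\ii\,(J\phi_r)''\cdot u-(\phi_r\cdot Ju)^2\bigr)\Bigr],\\
2\,\partial_sm&=\Ee\Bigl[e^{\ii X}\int\bigl(\ii\,v\cdot(Jg_s)''-(Jv\cdot g_s)^2\bigr)\Bigr].
\end{align*}
The right-hand sides are continuous in $(r,s)$, so $m$ is $C^1$.

Identity \eqref{ibp} holds with $(J\phi_r,Jg_s)$ in place of $(\phi,g)$. Indeed, take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, apply Lemma \ref{lem:ibp} conditionally on $(W,\widetilde W)$ to $\chi(\cdot/L)J\phi_r$ and $\chi(\cdot/L)Jg_s$, take expectations, and let $L\to\infty$ using Step 1. This identity removes the second derivatives from the difference of the last two displays:
\begin{equation}\label{error}
2(\partial_r-\partial_s)m=\Ee\Bigl[e^{\ii X}\int\bigl((J\phi_r\cdot u)^2-(\phi_r\cdot Ju)^2+(Jv\cdot g_s)^2-(v\cdot Jg_s)^2\bigr)\Bigr].
\end{equation}

\smallskip\noindent\textbf{Step 3: Removing the mollifier.}
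The integrand in \eqref{error} vanishes when $J$ is the identity. By Step 1, it tends to $0$ in $L^1(\Pp)$ as $\ve\searrow0$ for each $(r,s,x)$, and its norm is at most $Ce^{-|x|}$ uniformly in $\ve$. Hence
\[
m(t,0)-m(0,t)=\int_0^t(\partial_rm-\partial_sm)(r,t-r)\,dr\longrightarrow0.
\]
In the limit, $\Ee\,e^{\ii\la\widetilde Z_t\phi,Qg\ra}=\Ee\,e^{\ii\la\phi,QZ_tg\ra}$. By Proposition \ref{prop:Z}\ref{Zsym}, the transpose of $\widetilde Z_t$ has the law of $Z_t$, so the left side equals $\Ee\,e^{\ii\la\phi,Z_tQg\ra}$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Commutation and joint invariance}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Multiplying the components of $\phi$ in Proposition \ref{prop:dual} by arbitrary real numbers, we find that
\begin{equation}\label{pairings}
\bigl(\la\phi^j,Z_tQg^j\ra\bigr)_{1\le j\le n}\deq\bigl(\la\phi^j,QZ_tg^j\ra\bigr)_{1\le j\le n}
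\end{equation}
for all $n$ and all $\phi^j,g^j\in C_c^\infty(\R)$. Every nonnegative continuous function is an increasing limit of nonnegative functions in $C_c^\infty(\R)$. So, for $\phi^j\ge0$, monotone convergence extends \eqref{pairings} to the functions $g^j$ of the theorem.

By Proposition \ref{prop:Z}\ref{Zreg}, $Z_tQg^j$ is finite and continuous, so both sides of \eqref{pairings} are almost surely finite. Taking $\phi^j$ supported to the right of $y$ shows that $\int_{-\infty}^ye^{-B}Z_tg^j<\infty$ for every $y$. Hence $QZ_tg^j$ is also finite and continuous. Finally, the $g^j$ in \eqref{pairings} may be repeated, and pairings with nonnegative test functions generate the Borel $\sigma$-algebra of $C(\R)$.
\end{proof}

\begin{proposition}\label{prop:inv}
For the functions in \eqref{fj} and $t>0$, we have $(\Nn Z_tf^j)_{1\le j\le k}\deq(\Nn f^j)_{1\le j\le k}$.
\end{proposition}

\begin{proof}
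We use induction on $k$. Write $B=Y^1$ and $Q=Q_B$. Then $f^1=e^B$ and $f^j=Qg^j$ for $j\ge2$, where $(g^2,\dots,g^k)$ is the family \eqref{fj} built from $Y^2,\dots,Y^k$. It is independent of $(B,W)$, and it is empty when $k=1$.

Let $\eta$ be a smooth probability density supported in $[-1,0]$, and let $\eta_\ell=\eta(\cdot+\ell)$. Theorem \ref{thm:comm}, applied conditionally on $g^2,\dots,g^k$, gives
\begin{equation}\label{bump}
(\Nn Z_tQ\eta_\ell,\ \Nn Z_tf^2,\dots,\Nn Z_tf^k)\deq(\Nn QZ_t\eta_\ell,\ \Nn QZ_tg^2,\dots,\Nn QZ_tg^k).
\end{equation}
We let $\ell\to\infty$ in the first coordinates. On the left, a positive multiple of $Q\eta_\ell$ lies between $e^B\ind_{[-\ell,\infty)}$ and $e^B$. So $\Nn Z_tQ\eta_\ell\to\Nn Z_te^B$ pointwise, by dominated convergence. On the right,
\[
\Nn QZ_t\eta_\ell(y)=e^{B(y)}\frac{M_\ell(y)}{M_\ell(0)},\qquad\text{where }M_\ell(y)=\int_{-\infty}^ye^{-B(x)}Z_t\eta_\ell(x)\,dx.
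\]
The total mass $M_0(\infty)$ is positive, and it has finite mean by \eqref{decay}. The laws of $Z_t$ and of the increments of $B$ are translation invariant, so
\[
\frac{M_\ell(y)}{M_\ell(0)}\deq\frac{M_0(y+\ell)}{M_0(\ell)}\longrightarrow1.
\]
Thus $\Nn QZ_t\eta_\ell(y)\to e^{B(y)}$ in probability for each $y$. Since laws on $C(\R)^k$ are determined by finite-dimensional distributions, and since $\Nn Q=\Nn Q\Nn$, \eqref{bump} becomes
\[
(\Nn Z_tf^1,\dots,\Nn Z_tf^k)\deq(e^B,\ \Nn Q\Nn Z_tg^2,\dots,\Nn Q\Nn Z_tg^k).
\]
This proves the case $k=1$. For $k\ge2$, the families $(\Nn Z_tg^j)_{j\ge2}$ and $(\Nn g^j)_{j\ge2}$ have the same law by the induction hypothesis, and each is independent of $B$. The right side therefore has the law of $(e^B,\Nn Qg^2,\dots,\Nn Qg^k)=(\Nn f^1,\dots,\Nn f^k)$.
\end{proof}

\subsection{Uniqueness and ergodicity}
The following is a weak form of the one force--one solution principle of \cite{JRS}. Appendix \ref{app} derives it from the case $k=1$ of Proposition \ref{prop:inv}.

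\begin{proposition}\label{prop:sync}
Let $F,G\in C(\R)$ satisfy the slope condition for the same $\lambda$. Then, for each $y\in\R$,
\[
\log\Nn Z_te^F(y)-\log\Nn Z_te^G(y)\longrightarrow0
\]
in probability as $t\to\infty$ through the integers.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu$ be the law of $(F^1,\dots,F^k)$. It satisfies the slope conditions by Lemma \ref{lem:slope}, and it is jointly invariant by Proposition \ref{prop:inv}.

Let $\mathcal P_t$ be the Markov semigroup of the evolution $\mathbf G=(G^j)_j\mapsto(\log\Nn Z_te^{G^j})_j$. Let $\Psi$ be a bounded Lipschitz function of finitely many values $G^j(y)$. If $\mathbf G$ satisfies the slope conditions for $\lambda_1,\dots,\lambda_k$, we compare its evolution with that of $(F^j)_j$ under the same noise. Proposition \ref{prop:sync}, applied conditionally on $(F^j)_j$, gives
\begin{equation}\label{attract}
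\mathcal P_t\Psi(\mathbf G)\longrightarrow\int\Psi\,d\mu\qquad\text{as }t\to\infty\text{ through the integers}.
\end{equation}
If $\nu$ is jointly invariant and satisfies the slope conditions, then integrating \eqref{attract} gives $\int\Psi\,d\nu=\int\Psi\,d\mu$. Hence $\nu=\mu$.

The limit \eqref{attract} also holds in $L^2(\mu)$. The functions $\Psi$ are dense in $L^2(\mu)$, on which $\mathcal P_t$ is a contraction semigroup. So the $L^2(\mu)$ limit extends to all $\Psi\in L^2(\mu)$ and to real $t\to\infty$. The stationary process is therefore mixing, and in particular ergodic.

Finally, $F^j$ and $Y^j$ both have invariant laws and satisfy the slope condition for $\lambda_j$. Uniqueness for $k=1$ gives $F^j\deq Y^j$.
\end{proof}

\appendix
\section{Solutions with a common slope}\label{app}

Throughout this appendix, $t\to\infty$ through the integers. Let $B$ be a Brownian motion with drift $0$, independent of $W$, and let $e_\theta(x)=e^{B(x)+\theta x}$. By Proposition \ref{prop:inv} with $k=1$,
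\begin{equation}\label{BMinv}
\Nn Z_te_\theta\deq e_\theta.
\end{equation}

\begin{lemma}\label{lem:lln}
There is a constant $\gamma\in\R$ such that $t^{-1}\log Z_te_\theta(0)\to\gamma+\theta^2/2$ in probability, for each $\theta\in\R$.
\end{lemma}

\begin{proof}
By \eqref{BMinv} and Proposition \ref{prop:Z}\ref{Zreg}, the increments of $t\mapsto\log Z_te_0(0)$ form a stationary sequence. They are integrable, because $\Ee Z_1e_0(0)<\infty$ and Jensen's inequality gives the integrable lower bound
\[
\log Z_1e_0(0)\ge\int\rho(1,x)\bigl(\log\zeta_1(0,x)+B(x)\bigr)\,dx.
\]
By the ergodic theorem, $t^{-1}\log Z_te_0(0)$ has a finite almost sure limit $\gamma$. A spatial shift by $y$ of $W$ and of the increments of $B$ changes $\log Z_te_0(0)$ by $\log\Nn Z_te_0(y)-B(y)$, which is tight by \eqref{BMinv}. So $\gamma$ is invariant under these shifts. They are ergodic, so $\gamma$ is constant. For general $\theta$, completing the square gives
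\[
Z_te_\theta(0)=e^{\theta^2t/2+B(\theta t)}\int\rho(t,x)\,\zeta_t(0,x+\theta t)\,e^{B(x+\theta t)-B(\theta t)}\,dx,
\]
and the integral has the law of $Z_te_0(0)$ by Proposition \ref{prop:Z}\ref{Zsym}.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $f=e^F$, where $F\in C(\R)$ satisfies the slope condition for $\lambda$. Let $\ve>0$ and $I_t=[(\lambda-\ve)t,(\lambda+\ve)t]$. Then $Z_t(f\ind_{I_t})(y)/Z_tf(y)\to1$ in probability, for each $y\in\R$.
\end{lemma}

\begin{proof}
By translation and reflection, and because $\ve$ is arbitrary, we may take $y=0$ and $\lambda\ge0$. Say that positive random variables $a_t$ have \emph{rate at most $c$} if $\Pp(t^{-1}\log a_t\le\gamma+c+\delta)\to1$ for each $\delta>0$. Define \emph{rate at least $c$} symmetrically. Thus $Z_te_\theta(0)$ has rate exactly $\theta^2/2$. We use the bound
\begin{equation}\label{chernoff}
\ind_{I_t^c}(x)\le e^{\ve(x-(\lambda+\ve)t)}+e^{-\ve(x-(\lambda-\ve)t)}.
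\end{equation}

\smallskip\noindent\textbf{Case 1: $\lambda>0$.}
We may assume $\ve<\lambda$. Choose $\kappa\in(0,\lambda)$ larger than $\limsup_{x\to-\infty}F(x)/|x|$. For each $\delta>0$, we have $f\le C(e_{-\kappa}+e_{\lambda+\delta})$ with a finite random $C$. By \eqref{chernoff},
\[
f\ind_{I_t^c}\le C\bigl(e_{-\kappa}+e^{-\ve(\lambda+\ve)t}e_{\lambda+\delta+\ve}+e^{\ve(\lambda-\ve)t}e_{\lambda+\delta-\ve}\bigr).
\]
Apply $Z_t$ and let $\delta\searrow0$. This shows that $Z_t(f\ind_{I_t^c})(0)$ has rate at most $\frac12\max(\kappa^2,\lambda^2-\ve^2)<\lambda^2/2$. The same bound holds with $e_\lambda$ in place of $f$, so $Z_t(e_\lambda\ind_{I_t})(0)$ has rate exactly $\lambda^2/2$. So does $Z_t(f\ind_{I_t})(0)$, because $\sup_{I_t}|\log(f/e_\lambda)|=o(t)$. This proves the lemma for $\lambda\ne0$.

\smallskip\noindent\textbf{Case 2: $\lambda=0$.}
Now $f\le C(e_\delta+e_{-\delta})$ for each $\delta>0$. By \eqref{chernoff}, $Z_t(f\ind_{I_t^c})(0)$ has rate at most $-\ve^2/2$. It remains to show that $Z_tf(0)$ has rate at least $0$.

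The last bound also holds for $e_0$, and $\sup_{I_t}|B|=o(t)$. As in Case 1, it follows that $\int_{I_t}Z_t(0,x)\,dx$ has rate $0$. By symmetry, so does $\int_{I_t}Z_t(w,0)\,dw$. If $w$ and $x$ have the same sign, then \eqref{TP} gives
\[
Z_t(w,0)\,Z_t(0,x)\le Z_t(0,0)\,Z_t(w,x).
\]
Integrate this against $e_{\pm\ve}(x)$ over $\pm x\ge0$. By the lemma for $\lambda=\pm\ve$, applied conditionally on $B$, this half-line carries at least half of $Z_te_{\pm\ve}(0)$ with probability tending to $1$. On that event,
\[
Z_t(w,0)\le2\,Z_t(0,0)\,\Nn Z_te_{\pm\ve}(w)\qquad\text{for all }w\text{ with }\pm w\ge0.
\]
By \eqref{BMinv}, $\int_{I_t}\Nn Z_te_{\pm\ve}\deq\int_{I_t}e_{\pm\ve}\le e^{\ve^2t+o(t)}$. So $Z_t(0,0)$ has rate at least $-\ve^2$ for every $\ve>0$, and hence rate at least $0$.

Since $\zeta_t(0,x)\deq\zeta_t(0,0)$, for each $\delta>0$ the expected Lebesgue measure of $\{x\in[0,1]:Z_t(0,x)<e^{(\gamma-\delta)t}\}$ tends to $0$. Therefore $Z_tf(0)\ge(\min_{[0,1]}f)\int_0^1Z_t(0,x)\,dx$ has rate at least $0$.
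\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sync}]
Let $D_t$ be the difference in the proposition, and fix $\ve>0$. The function
\[
r_t(x)=\log Z_t(y,x)-\log Z_t(0,x)
\]
is monotone by \eqref{TP}, in the direction given by the sign of $y$. By Proposition \ref{prop:Z}\ref{Zsym} and \ref{Zapp}, its mean is $\log\rho(t,y-x)-\log\rho(t,x)=(2xy-y^2)/(2t)$. So the length of the interval $r_t(I_t)$ has mean $2\ve|y|$. For both $f=e^F$ and $f=e^G$, this interval contains
\[
\log\frac{Z_t(f\ind_{I_t})(y)}{Z_t(f\ind_{I_t})(0)},
\]
since the ratio is a weighted average of $e^{r_t}$ over $I_t$. By Lemma \ref{lem:loc}, removing the indicators changes this quantity by an amount that tends to $0$ in probability. Markov's inequality now gives $\limsup_t\Pp(|D_t|>2\delta)\le2\ve|y|/\delta$ for each $\delta>0$. Let $\ve\searrow0$.
\end{proof}

\end{document}
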